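\documentclass[11pt]{article}

\usepackage[margin=1.08in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Sine}{\operatorname{Sine}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ii}{\mathrm i}
\newcommand{\ee}{\mathrm e}
\newcommand{\Dop}{\mathsf D}
\newcommand{\Mop}{\mathcal M}

\title{Polynomiality and Unit-Circle Zeros for the\\
$\Sine_\beta$ Structure Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study two questions that go back to the work of Forrester, Jancovici and McAnally on the structure function of the one-dimensional log-gas.  First, we prove their conjecture that the normalized coefficient of order $m$ in the small-wavenumber expansion is a polynomial $p_m(\beta/2)$ of degree $m$.  The result holds for every real $\beta>0$, and one explicit recursion generates all the polynomials.  The recursion comes from a binomial transform of an Aomoto--Selberg differential system for the Palm measure of the circular ensemble.

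Second, the polynomials known in low degree have interlacing zeros on the unit circle.  We prove that this holds in all but finitely many degrees, and we locate the zeros asymptotically.  Comparing the recursion with its image under $\beta\mapsto4/\beta$ reduces the question to the nonvanishing of its second component on the closed unit disc.  We show that this component equals an explicit product up to a relative error $O(1/m)$.  We also obtain the growth of the Taylor coefficients and the exact radius of convergence.
\end{abstract}

\medskip
\noindent\textbf{Keywords.} $\Sine_\beta$ process; structure function; Selberg integral; beta duality; self-inversive polynomials; Lee--Yang property.\\
\noindent\textbf{2020 Mathematics Subject Classification.} 60B20, 82B05, 30C15.

\section{Introduction}

The structure function $S_\beta$ of the $\Sine_\beta$ process is the Fourier transform of its density--density covariance.  We work at intensity $1/(2\pi)$, so that $S_2(k)=\min(|k|,1)$.  Elementary formulas are also available for $\beta=1,4$.  For other values of $\beta$, much of what is known concerns the expansion at $k=0$.

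Forrester, Jancovici and McAnally~\cite{FJM} studied this expansion in the form
\begin{equation}\label{eq:fjm}
 S_\beta(k)=\frac{2|k|}{\beta}f_\beta(|k|),
 \qquad
 f_\beta(k)=\sum_{m\ge0}p_m(\beta/2)\Bigl(\frac{2k}{\beta}\Bigr)^m .
\end{equation}
From exact integral formulas at rational $\beta$ they obtained the analyticity of $f_\beta$ near the origin and the functional equation
\begin{equation}\label{eq:duality}
 f_\beta(k)=f_{4/\beta}(-2k/\beta).
\end{equation}
They conjectured that each $p_m$ is a polynomial of degree $m$, and they calculated these polynomials up to degree $9$.  The first are $p_0=1$, $p_1=x-1$, $p_2=(x-1)^2$ and
\begin{equation}\label{eq:table}
\begin{gathered}
 p_3=(x-1)\bigl(x^2-\tfrac{11}6x+1\bigr),\qquad
 p_4=(x-1)^2\bigl(x^2-\tfrac32x+1\bigr),\\
 p_5=(x-1)\bigl(x^4-\tfrac{91}{30}x^3+\tfrac{62}{15}x^2-\tfrac{91}{30}x+1\bigr).
\end{gathered}
\end{equation}
The calculated polynomials have a Lee--Yang property: their zeros lie on the circle $|x|=1$, and the zeros of consecutive polynomials interlace.  Low orders of the expansion were later revisited through loop equations~\cite{WFcircular} and through differential equations at even $\beta$~\cite{Forrester2021}.  Similar zero patterns occur for the moments of the Gaussian beta ensemble~\cite{WFgauss}.  To our knowledge, no formula for general $m$ has been proved, and the unit-circle property has been known only by inspection of finitely many polynomials.

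Recent progress at general $\beta$ has taken place in position space.  Qu and Valk\'o~\cite{QuValko} represented the pair correlation by a diffusion, and Assiotis and Najnudel~\cite{AN} obtained formulas for correlations of all orders.  Assiotis~\cite{Assiotis} found the leading large-distance term, and Li, Qu, Valk\'o and Vir\'ag~\cite{LQVV} proved analyticity in $\beta$ at fixed separation.  For even $\beta$, Fang~\cite{Fang} identified the Qu--Valk\'o series with Forrester's Selberg integral.  Our method is modeled on the last of these papers.  There an Aomoto--Selberg system is brought to a normal form by a binomial transform, compared with the system at a reflected parameter, and identified through its Frobenius recursion.  We follow that plan without any integrality assumption on $\beta$.

To state the results, define polynomials $v_{n,m}(u)$ for $m\ge2$ and $1\le n\le m$ by $v_{1,2}=2$, $v_{2,2}=1$ and
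\begin{equation}\label{eq:rec}
 v_{n,m+1}=(n-1+u)\,v_{n-1,m}+\Bigl(2n+u+\frac{mu}{n}\Bigr)v_{n,m}+(n+1)\,v_{n+1,m},
\end{equation}
where $v_{n,m}=0$ for $n=0$ and for $n>m$.  Put
\[
 \mathcal U_\beta:=\C\setminus\bigl((-\infty,-\beta/2]\cup[1,\infty)\bigr).
\]

\begin{theorem}[Polynomiality]\label{thm:poly}
For every $\beta>0$ there is a holomorphic function $f_\beta$ on $\mathcal U_\beta$ such that $S_\beta(k)=(2|k|/\beta)f_\beta(|k|)$ for $-1<k<1$.  It satisfies~\eqref{eq:duality}.  The series in~\eqref{eq:fjm} converges to $f_\beta(k)$ for $|k|<\min(1,\beta/2)$, with $p_0=1$ and
\begin{equation}\label{eq:pm}
 p_m(x)=\frac{(x-1)\,x^{m-1}}{(m+1)!}\;v_{1,m+1}(-1/x),\qquad m\ge1.
\end{equation}
Each $p_m$ is a monic polynomial of degree $m$.  Its coefficients are nonzero rational numbers of alternating sign.
\end{theorem}

The recursion~\eqref{eq:rec} is the leading part, for large $N$, of an exact recursion for $N$ particles on the circle.  A normal-family argument turns this statement about coefficients into a statement about $S_\beta$.

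The second theorem describes the zeros.

\begin{theorem}[Unit-circle zeros]\label{thm:zeros}
There is an integer $m_0$ such that for every $m\ge m_0$,
\[
 p_m(x)=(x-1)\prod_{r=1}^{m-1}\bigl(x+\ee^{\ii\theta_{m,r}}\bigr),
 \qquad 0<\theta_{m,1}<\dots<\theta_{m,m-1}<2\pi .
\]
The angles interlace strictly, $\theta_{m+1,r}<\theta_{m,r}<\theta_{m+1,r+1}$, and uniformly in $r$,
\begin{equation}\label{eq:quant}
 \frac{m\,\theta_{m,r}}2-\sum_{j=2}^{m}\arctan\frac{2j\sin\theta_{m,r}}{j^2-1}=\pi r+O(1/m).
\end{equation}
\end{theorem}

We have not computed $m_0$.  The unit-circle property is therefore proved in all but finitely many degrees, and we do not claim it in every degree.

The proof turns on the second component of the recursion.  Set
\begin{equation}\label{eq:HPi}
 H_m(u):=\frac{2\,v_{2,m+1}(u)}{m\,(m+1)!},
 \qquad
 \Pi_m(u):=\prod_{j=2}^m\frac{j+u}{j-u}.
\end{equation}
The duality~\eqref{eq:duality} acts as $u\mapsto1/u$.  Comparing the recursions at $u$ and $1/u$ expresses $p_m$ through $H_m(u)-u^mH_m(1/u)$.  This difference has all its zeros on the unit circle if $H_m$ has none in the closed unit disc.  We prove that $H_m/\Pi_m=1+O(1/m)$ uniformly on that disc.

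Section~\ref{sec:prelim} collects the facts we need about the circular ensemble.  The differential system is derived in Section~\ref{sec:system}, and Theorem~\ref{thm:poly} is proved in Section~\ref{sec:frob}.  Sections~\ref{sec:reflection} and~\ref{sec:product} contain the proof of Theorem~\ref{thm:zeros}.  Section~\ref{sec:growth} gives the growth of the coefficients at real $\beta$.

\section{Preliminaries from the circular ensemble}\label{sec:prelim}

\subsection{The bulk limit and the structure function}

Let $z_j=\ee^{\ii\theta_j}$, $1\le j\le N$, where $(\theta_1,\dots,\theta_N)\in[-\pi,\pi)^N$ has density proportional to $\prod_{i<j}|z_i-z_j|^\beta$.  For integers $K\ne0$ put
\[
 S^{(N)}(K):=\frac1N\,\E\Bigl|\sum_{j=1}^Nz_j^K\Bigr|^2,
 \qquad\text{and let}\qquad
 \sigma^{(N)}:=\frac1N\sum_{K\ne0}S^{(N)}(K)\,\delta_{K/N}.
\]
We use two known facts about the point processes $\sum_j\delta_{N\theta_j}$.  They converge in law to $\Sine_\beta$~\cite{KS}.  Their correlation functions of each fixed order are bounded uniformly in $N$; see the proof of~\cite[Theorem~1.8]{AN}.

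The spectral measure $\sigma_\beta$ of $\Sine_\beta$ is characterized by
\begin{equation}\label{eq:spectral}
 \Var\sum_{\lambda\in\Sine_\beta}\varphi(\lambda)
 =\frac1{4\pi^2}\int_\R|\widehat\varphi|^2\,d\sigma_\beta,
 \qquad
 \widehat\varphi(k)=\int_\R\varphi(\lambda)\ee^{-\ii k\lambda}\,d\lambda,
\end{equation}
for $\varphi\in C_c^\infty(\R)$.  The structure function $S_\beta$ is the density of $\sigma_\beta$.  Its existence on $(-1,1)$ is part of Theorem~\ref{thm:poly}.

\begin{lemma}\label{lem:vague}
The measures $\sigma^{(N)}$ converge vaguely to $\sigma_\beta$.
\end{lemma}

\begin{proof}
For large $N$, Fourier expansion on the circle gives~\eqref{eq:spectral} with $\sum_j\varphi(N\theta_j)$ on the left and $\sigma^{(N)}$ on the right.  The uniform bound on the correlation functions bounds the fourth moments of these linear statistics.  Convergence in law therefore implies convergence of their covariances.  Applied to $\varphi$ and its translates, this says that the Fourier transform of $|\widehat\varphi|^2\sigma^{(N)}$ converges pointwise to that of $|\widehat\varphi|^2\sigma_\beta$.  By L\'evy's continuity theorem these finite measures converge weakly.  Finally, $\widehat\varphi$ can be chosen without zeros on any given compact set.
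\end{proof}

\subsection{The Jack expansion}

Put $\alpha=2/\beta$.  Let $\pi_K$ be the $K$-th power sum and $J_\kappa^{(\alpha)}$ the Jack symmetric functions.  These are orthogonal for the standard scalar product $\langle\cdot,\cdot\rangle_\alpha$, and $\langle\pi_K,\pi_K\rangle_\alpha=\alpha K$.  We need two further facts from~\cite[Section~VI.10]{Macdonald}.
\begin{enumerate}[label=(\roman*)]
\item For partitions $\kappa,\nu$ with at most $N$ parts,
\[
 \E\Bigl[J^{(\alpha)}_\kappa(z)\overline{J^{(\alpha)}_\nu(z)}\Bigr]
 =\langle J^{(\alpha)}_\kappa,J^{(\alpha)}_\nu\rangle_\alpha
 \prod_{(i,j)\in\kappa}\frac{N+(j-1)\alpha-(i-1)}{N+j\alpha-i}.
\]
\item The automorphism $\pi_r\mapsto(-1)^{r-1}\alpha\pi_r$ is an isometry from $\langle\cdot,\cdot\rangle_\alpha$ to $\langle\cdot,\cdot\rangle_{1/\alpha}$.  It sends $J^{(\alpha)}_\kappa$ to a multiple of $J^{(1/\alpha)}_{\kappa'}$, where $\kappa'$ is the conjugate partition.
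\end{enumerate}
For $\kappa\vdash K$, let $\omega_\kappa(\alpha)$ be the squared cosine of the angle between $\pi_K$ and $J_\kappa^{(\alpha)}$.  These numbers are nonnegative and sum to one.  Expanding $\pi_K$ in Jack functions, as in~\cite{JM}, and using (i), we obtain
\begin{equation}\label{eq:jack}
 S^{(N)}(K)=\frac{\alpha K}{N}\,F_{K,\beta}(K/N),\qquad 1\le K\le N,
\end{equation}
where
\begin{equation}\label{eq:FK}
 F_{K,\beta}(k):=\sum_{\kappa\vdash K}\omega_\kappa(\alpha)
 \prod_{(i,j)\in\kappa}\Bigl(1+\frac{(1-\alpha)k}{K+(j\alpha-i)k}\Bigr).
\end{equation}

\begin{lemma}\label{lem:normal}
The functions $F_{K,\beta}$, $K\ge1$, are holomorphic and locally uniformly bounded on $\mathcal U_\beta$.  Moreover $F_{K,\beta}(k)=F_{K,4/\beta}(-\alpha k)$.
\end{lemma}

\begin{proof}
For each box of a partition of $K$, the number $\xi=(j\alpha-i)/K$ lies in $[-1,\alpha]$.  On a compact subset of $\mathcal U_\beta$, the quantity $|1+\xi k|$ is bounded below uniformly over this interval.  Hence each of the $K$ factors in~\eqref{eq:FK} is $1+O(1/K)$, which gives the bound.  By (ii) we have $\omega_\kappa(\alpha)=\omega_{\kappa'}(1/\alpha)$.  The substitution $(\alpha,k,i,j)\mapsto(1/\alpha,-\alpha k,j,i)$ preserves each factor.
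\end{proof}

\section{A Selberg differential system for the Palm ensemble}\label{sec:system}

In this section and the next, $u=-\alpha=-2/\beta$.  Fix one particle at $1$.  The other $N-1$ particles have density proportional to
\[
 W:=\prod_{i=1}^{N-1}|1-z_i|^\beta\prod_{1\le i<j\le N-1}|z_i-z_j|^\beta ,
\]
and we write $\E^0$ for the corresponding expectation.  For $|t|<1$ and $0\le n\le N$, set
\[
 y_i:=\frac{tz_i}{1-tz_i},\qquad
 \tau:=\frac t{1-t},\qquad
 E_n:=\E^0e_n(y_1,\dots,y_{N-1}),
\]
where $e_n$ is the $n$-th elementary symmetric polynomial.  Rotation invariance gives $S^{(N)}(K)=1+\E^0\sum_{i<N}z_i^K$.  Therefore
\begin{equation}\label{eq:genS}
 \sum_{K\ge1}S^{(N)}(K)\,t^K=\tau+E_1 .
\end{equation}

The next lemma uses Aomoto's integration by parts~\cite{Aomoto}.  In~\cite{Fang} that method is applied to a $\beta$-fold integral.  Here it is applied to the particles themselves, so $\beta$ is unrestricted.

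\begin{lemma}[Palm differential recurrence]\label{lem:aomoto}
For $1\le n\le N-1$,
\begin{equation}\label{eq:aomoto}
 \frac un\,t\frac{d}{dt}E_n=(N-n)(E_n+\tau E_{n-1})+(n+1)(E_{n+1}+\tau E_n).
\end{equation}
\end{lemma}

\begin{proof}
Let $\partial_i=-\ii\,\partial/\partial\theta_i$ and
\[
 \phi_i:=\frac{t(z_i-1)}{1-tz_i}=(1-t)y_i-t .
\]
Superscripts on $e_r$ indicate omitted variables.  Since $\beta>0$, the function $\phi_ie_{n-1}^{(i)}W$ is periodic and absolutely continuous in $\theta_i$, and its derivative is integrable on the torus.  Thus $\sum_i\partial_i\bigl(\phi_ie^{(i)}_{n-1}W\bigr)$ has integral zero.  We have
\[
 \partial_iy_i=y_i(1+y_i)=t\frac{\partial y_i}{\partial t},
 \qquad
 \frac{\partial_iW}{W}=\frac\beta2\Bigl(\frac{z_i+1}{z_i-1}+\sum_{j\ne i}\frac{z_i+z_j}{z_i-z_j}\Bigr).
\]
The one-particle terms are
\begin{align*}
 \sum_i(\partial_i\phi_i)\,e^{(i)}_{n-1}&=(1-t)\,t\frac{\partial e_n}{\partial t},\\
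 \sum_i\phi_i\frac{z_i+1}{z_i-1}\,e^{(i)}_{n-1}&=(1+t)\,ne_n+t(N-n)e_{n-1}.
\end{align*}
For the pair terms we use the three identities
\begin{gather*}
 \phi_ie^{(i)}_{n-1}-\phi_je^{(j)}_{n-1}=(y_i-y_j)\bigl((1-t)e^{(ij)}_{n-1}+te^{(ij)}_{n-2}\bigr),\\
 (y_i-y_j)\frac{z_i+z_j}{z_i-z_j}=y_i+y_j+2y_iy_j,\\
 \sum_{i<j}(y_i+y_j+2y_iy_j)\,e^{(ij)}_{r-1}=r(N-1-r)e_r+r(r+1)e_{r+1},\qquad r\ge0 .
\end{gather*}
Adding all contributions gives
\[
 (1-t)\,t\frac{dE_n}{dt}
 +\frac{\beta n}2\Bigl\{(1-t)\bigl[(N-n)E_n+(n+1)E_{n+1}\bigr]
 +t\bigl[(N-n)E_{n-1}+(n+1)E_n\bigr]\Bigr\}=0 .
\]
Division by $(1-t)\beta n/2$ yields~\eqref{eq:aomoto}.
\end{proof}

Since $E_n=O(t^n)$, there are unique functions $\Phi_n$ and $\Psi_r$, holomorphic near $\tau=0$, with
\begin{equation}\label{eq:binomial}
 E_n=(-\tau)^n\Phi_n,\qquad
 \Phi_n=\sum_{r=0}^n\binom nr\Psi_r,\qquad 0\le n\le N .
\end{equation}
In particular $\Psi_0=1$.  Write $\Dop:=\tau\,d/d\tau$.

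\begin{lemma}[Binomial conjugation]\label{lem:binomial}
For $1\le r\le N-1$,
\begin{align}
 \Bigl(N-r-u-\frac ur\Dop\Bigr)\Psi_r
 ={}&(r-1+u)\Psi_{r-1}\notag\\
 &+\tau\Bigl[(r-1+u)\Psi_{r-1}+\Bigl(2r+u+\frac ur\Dop\Bigr)\Psi_r+(r+1)\Psi_{r+1}\Bigr].\label{eq:system}
\end{align}
\end{lemma}

\begin{proof}
We have $t\,d/dt=(1+\tau)\Dop$, so~\eqref{eq:aomoto} becomes
\begin{equation}\label{eq:Phi}
 (N-n)(\Phi_n-\Phi_{n-1})
 =u(1+\tau)\Bigl(\Phi_n+\frac1n\Dop\Phi_n\Bigr)+\tau(n+1)(\Phi_{n+1}-\Phi_n).
\end{equation}
For a sequence $x_r$ write $[x_r]_n:=\sum_{r=1}^n\binom{n-1}{r-1}x_r$.  Pascal's rule, the identity $r\binom nr=n\binom{n-1}{r-1}$ and $\Dop\Psi_0=0$ give
\begin{gather*}
 \Phi_n-\Phi_{n-1}=[\Psi_r]_n,\qquad
 \Phi_n=[\Psi_r+\Psi_{r-1}]_n,\qquad
 \tfrac1n\Dop\Phi_n=[\tfrac1r\Dop\Psi_r]_n,\\
 n(\Phi_n-\Phi_{n-1})=[r\Psi_r+(r-1)\Psi_{r-1}]_n,\\
 (n+1)(\Phi_{n+1}-\Phi_n)=[(r-1)\Psi_{r-1}+2r\Psi_r+(r+1)\Psi_{r+1}]_n .
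\end{gather*}
Thus~\eqref{eq:Phi} is the image of~\eqref{eq:system} under $[\,\cdot\,]_n$.  This transform is triangular with unit diagonal, hence invertible.
\end{proof}

\section{Frobenius matching and polynomiality}\label{sec:frob}

Let $\psi_{r,m}$, $r,m\ge0$, satisfy the recursion~\eqref{eq:rec} for $r\ge1$ and $m\ge0$, with boundary values $\psi_{r,0}=\delta_{r0}$ and $\psi_{0,m}=\delta_{m0}$.  Then $\psi_{1,1}=u$, $\psi_{1,2}=2u(1+u)$ and $\psi_{2,2}=u(1+u)$.  Consequently
\begin{equation}\label{eq:psiv}
 \psi_{r,m}=u(1+u)\,v_{r,m},\qquad m\ge2 .
\end{equation}
Let $\Psi_{r,m}$ denote the coefficient of $\tau^m$ in $\Psi_r$.

\begin{lemma}[The analytic branch]\label{lem:frob}
Fix $r,m\ge0$.  For all large $N$, the coefficient $\Psi_{r,m}$ agrees with a rational function of $N$, and
\[
 \Psi_{r,m}=\psi_{r,m}N^{-m}+O(N^{-m-1}).
\]
\end{lemma}

\begin{proof}
With the convention $\Psi_{r,-1}=0$, the coefficient of $\tau^m$ in~\eqref{eq:system} is
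\begin{align*}
 \Bigl(N-r-u-\frac{mu}r\Bigr)\Psi_{r,m}
 ={}&(r-1+u)\Psi_{r-1,m}+(r-1+u)\Psi_{r-1,m-1}\\
 &+\Bigl(2r+u+\frac{(m-1)u}r\Bigr)\Psi_{r,m-1}+(r+1)\Psi_{r+1,m-1}.
\end{align*}
Use induction on $m$, and for fixed $m$ on $r$, starting from $\Psi_{0,m}=\delta_{m0}$.  For large $N$ the factor on the left is nonzero, which gives rationality.  The first term on the right is $O(N^{-m})$.  The other three sum to $\psi_{r,m}N^{1-m}+O(N^{-m})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
By~\eqref{eq:binomial}, the right side of~\eqref{eq:genS} equals $-\tau\Psi_1$.  The coefficient of $t^K$ in $\tau^{m+1}$ is $\binom{K-1}m$.  Together with~\eqref{eq:jack}, this gives
\[
 \frac{uK}N\,F_{K,\beta}(K/N)=\sum_{m=0}^{K-1}\binom{K-1}m\Psi_{1,m}.
\]
For fixed $K$ this is an identity of rational functions of $N$.  Compare the coefficients of $N^{-j-1}$ at infinity.  On the left we obtain $uK^{j+1}$ times the $j$-th Taylor coefficient of $F_{K,\beta}$.  On the right, by Lemma~\ref{lem:frob}, only the terms with $m\le j+1$ contribute.  They give a polynomial in $K$ of degree at most $j+1$, in which $K^{j+1}$ has coefficient $\psi_{1,j+1}/(j+1)!$.  As $K\to\infty$, the $j$-th Taylor coefficient of $F_{K,\beta}$ therefore tends to $\psi_{1,j+1}/(u\,(j+1)!)$.  By~\eqref{eq:psiv}, this limit is $P_j(u)$, where $P_0:=1$ and
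\begin{equation}\label{eq:PQ}
 P_m(u):=(1+u)Q_m(u),\qquad Q_m(u):=\frac{v_{1,m+1}(u)}{(m+1)!},\qquad m\ge1 .
\end{equation}

By Lemma~\ref{lem:normal} and Montel's theorem, $F_{K,\beta}$ converges locally uniformly on $\mathcal U_\beta$ to a holomorphic function $f_\beta$.  It satisfies~\eqref{eq:duality} and
\begin{equation}\label{eq:fP}
 f_\beta(k)=\sum_{m\ge0}P_m(-2/\beta)\,k^m,\qquad |k|<\min(1,\beta/2).
\end{equation}
Since $p_m(x)=x^mP_m(-1/x)$, this is the series in~\eqref{eq:fjm} with the coefficients~\eqref{eq:pm}.

Fix $\varepsilon>0$.  By~\eqref{eq:jack},
\[
 S^{(N)}(K)-\frac{\alpha K}N f_\beta(K/N)\longrightarrow0
 \qquad\text{uniformly for }1\le K\le(1-\varepsilon)N .
\]
For large $K$ this is the convergence just proved, and for bounded $K$ both terms are $O(1/N)$.  Lemma~\ref{lem:vague} now shows that $\sigma_\beta$ has density $\alpha|k|f_\beta(|k|)$ on $(-1,1)$.

By induction, $v_{n,m}$ has degree at most $m-2$ and nonnegative rational coefficients.  The first row of~\eqref{eq:rec} reads
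\begin{equation}\label{eq:row1}
 v_{1,m+1}=\bigl(2+(m+1)u\bigr)v_{1,m}+2v_{2,m}.
\end{equation}
It follows that the coefficients of $1,u,\dots,u^{m-1}$ in $v_{1,m+1}$ are positive, and that the last one is $(m+1)!$.  So $P_m$ is monic of degree $m$ with positive coefficients.  Finally,~\eqref{eq:duality} and~\eqref{eq:fP} give
\begin{equation}\label{eq:palin}
 P_m(u)=u^mP_m(1/u)
\end{equation}
for all $u<0$, hence identically.  Thus $p_m(x)=(-1)^mP_m(-x)$, and the remaining assertions follow.
\end{proof}

\begin{remark}
The recursion gives $v_{1,3}=6+6u$, $v_{2,3}=6+4u$, $v_{1,4}=24+44u+24u^2$ and $v_{2,4}=36+46u+16u^2$.  Two further steps give
\[
 v_{1,5}=120+300u+300u^2+120u^3,\qquad
 v_{1,6}=720+2184u+2976u^2+2184u^3+720u^4 .
\]
These values agree with~\eqref{eq:table}.
\end{remark}

\section{A parameter-reflection identity}\label{sec:reflection}

From now on $u$ is a complex variable.  By~\eqref{eq:palin}, the first component of~\eqref{eq:rec} is self-inversive: $Q_m(u)=u^{m-1}Q_m(1/u)$.  The second component does not have this symmetry, and its asymmetry determines the first.  With $H_m$ as in~\eqref{eq:HPi}, put
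\[
 H_m^*(u):=u^mH_m(1/u).
\]

\begin{lemma}[Reflection $u\mapsto1/u$]\label{lem:reflection}
For every $m\ge1$,
\begin{align}
 mH_m&=(m+2)Q_{m+1}-\bigl(2+(m+2)u\bigr)Q_m,\label{eq:HQ}\\
 (1-u)Q_m&=H_m-H_m^*.\label{eq:HB}
\end{align}
\end{lemma}

\begin{proof}
The first identity is~\eqref{eq:row1} with $m+1$ in place of $m$.  Replace $u$ by $1/u$ in it and multiply by $u^m$.  The symmetry of $Q_m$ and $Q_{m+1}$ gives
\[
 mH_m^*=(m+2)Q_{m+1}-(2u+m+2)Q_m .
\]
Subtracting this from~\eqref{eq:HQ} gives~\eqref{eq:HB}.
\end{proof}

The next statement is an instance of the classical Hermite--Biehler argument; see~\cite{LalinSmyth} for its use with self-inversive polynomials.

\begin{lemma}\label{lem:HB}
Suppose that $H_m$ has no zeros in $|u|\le1$.  Let $\chi_m(\theta)$ be the continuous branch of $m\theta/2-\arg H_m(\ee^{\ii\theta})$ with $\chi_m(0)=0$.  Then $\chi_m$ increases strictly from $0$ to $m\pi$ on $[0,2\pi]$.  The zeros of $Q_m$ are the points $\ee^{\ii\theta_{m,r}}$ with $\chi_m(\theta_{m,r})=\pi r$, $1\le r\le m-1$.  Each of the $m$ open arcs into which these points and the point $1$ divide the circle contains exactly one zero of $Q_{m+1}$.
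\end{lemma}

\begin{proof}
The polynomial $H_m$ has nonnegative coefficients, so $H_m(1)>0$.  The quotient $H_m^*/H_m$ is a Blaschke product of degree $m$, with boundary values $\ee^{2\ii\chi_m}$.  This gives the assertion on $\chi_m$.  By~\eqref{eq:HB}, $Q_m$ vanishes at the $m-1$ listed points, and $Q_m$ has degree $m-1$.

The function $R(\theta):=\ee^{-\ii m\theta/2}Q_{m+1}(\ee^{\ii\theta})$ is real.  By~\eqref{eq:HQ},
\[
 (m+2)R(\theta_{m,r})=(-1)^r\,m\,|H_m(\ee^{\ii\theta_{m,r}})| .
\]
Also $R(0)>0$ and $R(2\pi)=(-1)^mR(0)$.  Hence $R$ changes sign on each of the $m$ arcs, and this accounts for all zeros of $Q_{m+1}$.
\end{proof}

\section{Product asymptotics on the unit disc}\label{sec:product}

\begin{proposition}\label{prop:product}
There is an absolute constant $C$ such that
\[
 \sup_{|u|\le1}\Bigl|\frac{H_m(u)}{\Pi_m(u)}-1\Bigr|\le\frac Cm,\qquad m\ge1 .
\]
\end{proposition}

The function $\Pi_m$ is holomorphic and has no zeros in $|u|<2$.  By the maximum principle it suffices to consider $|u|=1$.  There $|\Pi_m(u)|$ is of order $m^{2\Re u}$.  The coefficients of $H_m$ are nonnegative, so there is cancellation by a factor as large as $m^4$, and estimating coefficients separately is not enough.  We instead divide $v_{n,m}$ by an approximate product solution and estimate the differences in $n$.

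Throughout this section $|u|=1$ and $\gamma:=\Re u$.  The letters $c,C$ denote positive absolute constants, and all $O$-terms are uniform in $u$, $n$ and $m$.

\subsection{The equation for the differences}

For $2\le n\le m$ put $\ell:=m-n$ and
\begin{equation}\label{eq:V}
 V_{n,m}:=\binom mn\prod_{j=2}^{m-1}(j+u)\prod_{j=n}^{m-1}\frac j{j-u},
 \qquad
 w_{n,m}:=\frac{v_{n,m}}{V_{n,m}},
 \qquad
 \zeta_m:=\frac{v_{1,m}}{V_{2,m}} .
\end{equation}
Since $v_{m+1,m+1}=(m+u)v_{m,m}$, we have $w_{m,m}=1$.  Moreover
\begin{equation}\label{eq:w2}
 w_{2,m+1}=H_m/\Pi_m .
\end{equation}
Set $w_{n,m}:=1$ for $n>m$, and define
\[
 d_{n,m}:=w_{n+1,m}-w_{n,m},
 \qquad
 \Lambda_m:=m(m+1)\frac{m+u}{m-u},
 \qquad
 \Omega_m:=\max_{2\le n\le j\le m}|w_{n,j}|\ge1 .
\]
We will use
\begin{equation}\label{eq:Lambda}
 |\Lambda_m|=m^2+(2\gamma+1)m+O(1),\qquad |\Lambda_m|\ge m^2/3 .
\end{equation}
Finally, let
\[
 g_n:=\frac1{n(n-1)},\qquad
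 q_{n,m}:=\min\Bigl(n,\frac mn\Bigr)+\frac m{n^2}\ge1 .
\]

\begin{lemma}\label{lem:diff}
For $2\le n\le m$,
\begin{equation}\label{eq:diff}
 \Lambda_m\,d_{n,m+1}=A_n\,d_{n-1,m}+B_n\,d_{n,m}+G_n\,d_{n+1,m}+s_{n,m}.
\end{equation}
Here the first term is absent for $n=2$ (we put $A_2=0$), and
\begin{gather*}
 A_n=n(n-1)\frac{n-1+u}{n-1-u}\quad(n\ge3),\\
 B_n=\ell\Bigl(2n+2u+\frac{(\ell+1)u}n\Bigr),\qquad
 G_n=\ell(\ell-1)\Bigl(1-\frac u{n+1}\Bigr).
\end{gather*}
The source term satisfies $|s_{n,m}|\le C\,\Omega_m\,g_nq_{n,m}$.
\end{lemma}

\begin{proof}
The ratios of the products~\eqref{eq:V} are
\[
 \frac{V_{n+1,m}}{V_{n,m}}=\frac{\ell\,(n-u)}{n(n+1)},
 \qquad
 \frac{V_{n,m+1}}{V_{n,m}}=\frac{\Lambda_m}{\ell+1}.
\]
Multiply~\eqref{eq:rec} by $(\ell+1)/V_{n,m}$.  With $\Gamma_n:=\ell(\ell+1)(1-u/n)$, we obtain
\begin{equation}\label{eq:w}
 \Lambda_mw_{n,m+1}=\Sigma_nw_{n,m}-A_nd_{n-1,m}+\Gamma_nd_{n,m}
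 +\mathbf 1_{\{n=2\}}(m-1)(1+u)\zeta_m ,
\end{equation}
where
\begin{equation}\label{eq:Sigma}
 \Sigma_n:=A_n+(\ell+1)\Bigl(2n+u+\frac{mu}n\Bigr)+\Gamma_n=A_n+(\ell+1)(m+n+2u).
\end{equation}
Equation~\eqref{eq:w} also holds for $n=m+1$, because then $\ell=-1$ and $\Sigma_{m+1}=A_{m+1}=\Lambda_m$.  Subtract~\eqref{eq:w} at $n$ from~\eqref{eq:w} at $n+1$.  Since $\Sigma_{n+1}-A_{n+1}-\Gamma_n=B_n$ and $\Gamma_{n+1}=G_n$, this gives~\eqref{eq:diff} with
\[
 s_{n,m}=(\Sigma_{n+1}-\Sigma_n)w_{n,m}-\mathbf 1_{\{n=2\}}(m-1)(1+u)\zeta_m .
\]
The choice~\eqref{eq:V} makes $\Sigma_n$ nearly independent of $n$.  Indeed,~\eqref{eq:Sigma} simplifies to
\[
 \Sigma_n=(m+1)(m+2u)+2u^2+\frac{2u^2(1+u)}{n-1-u}\quad(n\ge3),
 \qquad
 \Sigma_2=(m+1)(m+2u)-2-4u .
\]
Hence $|\Sigma_{n+1}-\Sigma_n|\le Cg_n$ for all $n\ge2$.

It remains to bound $\zeta_m$.  By~\eqref{eq:row1},
\[
 \zeta_{m+1}=\frac{m-1}{\Lambda_m}\Bigl(\bigl(2+(m+1)u\bigr)\zeta_m+2w_{2,m}\Bigr),\qquad \zeta_2=2 .
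\]
We have $(m-1)|2+(m+1)u|=m^2+2\gamma m+O(1)$.  So~\eqref{eq:Lambda} gives
\[
 (m+1)|\zeta_{m+1}|\le(1+Cm^{-2})\,m|\zeta_m|+C\Omega_m .
\]
Iteration yields $|\zeta_m|\le C\Omega_m$.  Since $g_2q_{2,m}\ge m/8$, the bound on $s_{n,m}$ follows.
\end{proof}

\subsection{A supersolution}

For a sequence $(h_n)_{n\ge2}$ and $2\le n\le m$, define
\[
 (\Mop h)_n:=|A_n|h_{n-1}+|B_n|h_n+|G_n|h_{n+1},
\]
again without the first term when $n=2$.

\begin{lemma}\label{lem:super}
There is an absolute constant $M$ such that $h_{n,m}:=1+Mmg_n$ satisfies
\begin{equation}\label{eq:super}
 (\Mop h_{\cdot,m})_n+m^2g_nq_{n,m}
 \le|\Lambda_m|\,\frac{m^2}{(m+1)^2}\Bigl(1+\frac C{m^2}\Bigr)h_{n,m},
 \qquad 2\le n\le m .
\end{equation}
\end{lemma}

\begin{proof}
Write $q=q_{n,m}$ and $\lambda:=m^2+(2\gamma-1)m$.  We estimate $\Mop$ on the constant sequence $\mathbf 1$ and on $g$, and then combine the two bounds.

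\emph{The constant sequence.}  For $x>0$ and $y\ge0$,
\[
 |x+yu|\le x+\gamma y+\min\Bigl(2y,\frac{y^2}{2x}\Bigr).
\]
Apply this to $B_n$ with $x=2n$ and $y=2+(\ell+1)/n\le3m/n$, and expand $|A_n|$ and $|G_n|$ in powers of $1/n$.  This gives
\begin{align*}
 |A_n|&=n^2+(2\gamma-1)n+O(1),\\
 |B_n|&\le2n\ell+2\gamma\ell+\frac{\gamma\ell^2}n+C\,\frac{m^2}{n^2}\min\Bigl(n,\frac mn\Bigr),\\
 |G_n|&\le\ell^2-\ell-\frac{\gamma\ell^2}n+C\,\frac{m^2}{n^2}.
\end{align*}
The terms $\gamma\ell^2/n$ cancel in the sum.  Since $n+\ell=m$,
\begin{equation}\label{eq:M1}
 (\Mop\mathbf 1)_n\le\lambda+C_1m^2g_nq
\end{equation}
for an absolute constant $C_1$.

\emph{The sequence $g$.}  The first two terms of $(\Mop g)_n/g_n$ are at most $n^2+Cn$ and $\ell\,|2n+\ell u/n|+3m$, respectively.  For the third, the identity $|n+1-u|^2=(n+2)^2-2(n+1)(1+\gamma)$ gives
\begin{align*}
 |G_n|\frac{g_{n+1}}{g_n}
 &\le\ell^2\,\frac{n-1}{(n+1)^2}\Bigl(n+2-\frac{(n+1)(1+\gamma)}{n+2}\Bigr)\\
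 &=\ell^2\Bigl(1-\frac1n-\frac{n-1}{n(n+1)^2}-\frac{(n-1)(1+\gamma)}{(n+1)(n+2)}\Bigr)
 \le\ell^2\Bigl(1-\frac1n-\frac2{9n^2}-\frac{1+\gamma}{6n}\Bigr).
\end{align*}
We always have $|2n+\ell u/n|\le2n+\ell/n$.  If $\gamma\le0$, we have the stronger bound
\[
 |2n+\ell u/n|\le\sqrt{4n^2+\ell^2/n^2}\le2n+\frac\ell n-\frac12\min\Bigl(n,\frac\ell n\Bigr).
\]
If $\gamma\ge0$, the last term in the estimate for $G_n$ contributes at most $-\ell^2/(6n)$.  In both cases,
\[
 \frac{(\Mop g)_n}{g_n}\le m^2+Cm-\frac\ell6\min\Bigl(n,\frac\ell n\Bigr)-\frac{2\ell^2}{9n^2}.
\]
For $n\le m/2$ the two subtracted terms add up to at least $mq/24$.  For $n>m/2$ we have $q\le3$.  Hence, for an absolute constant $C_2$,
\begin{equation}\label{eq:Mg}
 (\Mop g)_n\le g_n\Bigl(m^2+C_2m-\frac{mq}{24}\Bigr).
\end{equation}

\emph{Combination.}  Take $M=24(C_1+2)$ and $C_3=M(C_2+3)$.  Since $m^2-\lambda\le3m$, the bounds~\eqref{eq:M1} and~\eqref{eq:Mg} give
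\[
 (\Mop h_{\cdot,m})_n+m^2g_nq\le\lambda h_{n,m}+m^2g_n(C_3-q).
\]
The last term is positive only if $q<C_3$.  The definition of $q$ implies $m/n\le q^2$, so in that case $m^2g_n\le2C_3^4$.  As $h_{n,m}\ge1$, the right side is at most $(\lambda+2C_3^5)h_{n,m}$.  Now~\eqref{eq:super} follows from~\eqref{eq:Lambda}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:product}]
Let
\[
 Y_m:=m^2\max_{n\ge2}\frac{|d_{n,m}|}{h_{n,m}} .
\]
Recall that $d_{n,m}=0$ for $n\ge m$, so $Y_2=0$.  By Lemma~\ref{lem:diff}, for $2\le n\le m$,
\[
 |\Lambda_m|\,|d_{n,m+1}|
 \le\frac{\max(Y_m,C\Omega_m)}{m^2}\Bigl((\Mop h_{\cdot,m})_n+m^2g_nq_{n,m}\Bigr).
\]
Lemma~\ref{lem:super} and the inequality $h_{n,m}\le h_{n,m+1}$ give
\[
 Y_{m+1}\le(1+Cm^{-2})\max(Y_m,C\Omega_m).
\]
The sequence $\Omega_m$ is nondecreasing and $\sum m^{-2}$ converges, so $Y_{m+1}\le C\Omega_m$.  We sum the differences from the top index, where $w_{m+1,m+1}=1$:
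\begin{equation}\label{eq:wclose}
 |w_{n,m+1}-1|\le\frac{Y_{m+1}}{(m+1)^2}\sum_{j=2}^{m}h_{j,m+1}\le\frac{C\,\Omega_m}m,
 \qquad 2\le n\le m+1 .
\end{equation}
Thus $\Omega_{m+1}\le\max(\Omega_m,1+C\Omega_m/m)$, which is at most $\max(\Omega_m,2)$ once $m\ge2C$.  Since $\Omega_2=1$, the sequence $\Omega_m$ is bounded by an absolute constant.  The proposition follows from~\eqref{eq:w2} and~\eqref{eq:wclose}, together with $H_1=\Pi_1=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zeros}]
Choose $m_0$ larger than the constant in Proposition~\ref{prop:product}.  For $m\ge m_0$, the polynomial $H_m$ has no zeros in the closed unit disc, so Lemma~\ref{lem:HB} applies.  Since $p_m(x)=(-1)^m(1-x)Q_m(-x)$ is monic, this gives the factorization and the interlacing.  For $u=\ee^{\ii\theta}$ and $j\ge2$,
\[
 \arg\frac{j+u}{j-u}=\arg\bigl(j^2-1+2\ii j\sin\theta\bigr)=\arctan\frac{2j\sin\theta}{j^2-1}.
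\]
Proposition~\ref{prop:product} gives $\arg(H_m/\Pi_m)=O(1/m)$.  The equation $\chi_m(\theta_{m,r})=\pi r$ is therefore~\eqref{eq:quant}.
\end{proof}

\section{Growth of the coefficients}\label{sec:growth}

The estimate on the circle also determines the Taylor coefficients at every real temperature, to leading order.  By~\eqref{eq:fP}, the coefficient of $k^m$ in $f_\beta$ is $P_m(-2/\beta)$.

\begin{corollary}\label{cor:growth}
For fixed $\beta\ne2$, as $m\to\infty$,
\[
 P_m(-2/\beta)=\bigl(1+O(1/m)\bigr)\times
 \begin{cases}
 \dfrac{\Gamma(1+2/\beta)}{\Gamma(1-2/\beta)}\,m^{-4/\beta},&\beta>2,\\[12pt]
 \Bigl(-\dfrac2\beta\Bigr)^m\dfrac{\Gamma(1+\beta/2)}{\Gamma(1-\beta/2)}\,m^{-\beta},&\beta<2.
 \end{cases}
\]
In particular, the series in~\eqref{eq:fjm} has radius of convergence exactly $\min(1,\beta/2)$.
\end{corollary}

\begin{proof}
Fix $|u|<1$, and let $m\ge m_0$.  By Proposition~\ref{prop:product}, on the circle $|\xi|=1$ we have
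\[
 \frac{H_m^*(\xi)}{H_m(\xi)}=\xi^m\,\frac{\Pi_m(1/\xi)}{\Pi_m(\xi)}+O(1/m).
\]
Insert this in Cauchy's formula for $H_m^*/H_m$ at $u$.  The first term on the right is holomorphic in $1/2<|\xi|<2$.  We may move its contour to a circle of fixed radius $\rho$ with $\max(|u|,1/2)<\rho<1$, where it is $O(\rho^mm^{C})$.  Hence $H_m^*(u)/H_m(u)=O(1/m)$.  Now~\eqref{eq:HB} and Proposition~\ref{prop:product} give
\[
 P_m(u)=\bigl(1+O(1/m)\bigr)\prod_{j=1}^m\frac{j+u}{j-u}
 =\bigl(1+O(1/m)\bigr)\frac{\Gamma(1-u)}{\Gamma(1+u)}\,m^{2u}.
\]
For $\beta>2$ take $u=-2/\beta$.  For $\beta<2$ take $u=-\beta/2$ and use~\eqref{eq:palin}.
\end{proof}

\section{Discussion}

The argument has three algebraic steps, each with a counterpart in~\cite{Fang}:
\begin{enumerate}[label=(\roman*)]
\item integration by parts produces a first-order system, which a binomial transform brings to tridiagonal form;
\item the Frobenius recursion of that system identifies the Taylor coefficients;
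\item the solution is compared with the solution at the reflected parameter.
\end{enumerate}
The reflection here is the duality $u\mapsto1/u$, and we obtain it from the conjugation of partitions.  It plays a different role from the intertwiner in~\cite{Fang}: it converts a statement about zeros on a curve into the nonvanishing of $H_m$, which is an open condition and can be proved by estimates.  Proposition~\ref{prop:product} supplies those estimates.

\paragraph{Relation to large-distance asymptotics.}
For $\beta>2$, Assiotis~\cite{Assiotis} proved that the truncated pair correlation, divided by the square of the intensity, has leading term $2\Gamma(1+2/\beta)^2\lambda^{-4/\beta}\cos\lambda$.  When $\beta\neq4$, a formal Fourier transform of this term gives the singularity
\[
 \frac2\beta\,\frac{\Gamma(1+2/\beta)}{\Gamma(1-2/\beta)}\,\Gamma(1-4/\beta)\,(1-k)^{4/\beta-1}
\]
of $S_\beta$ as $k\uparrow1$.  This agrees with Corollary~\ref{cor:growth}, including the constant.  The agreement is only a check, and the result of~\cite{Assiotis} is not used in our proofs.

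\paragraph{The remaining degrees.}
By Lemma~\ref{lem:HB}, the unit-circle and interlacing properties in all degrees would follow if no $H_m$ vanished on the closed unit disc.  For a given $m$, this can be decided in exact arithmetic from~\eqref{eq:rec}.  All constants in Section~\ref{sec:product} are effective, so the full statement is reduced to a finite computation.  We have not carried out that computation.

\end{document}
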